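\documentclass[12pt,onecolumn,journal]{IEEEtran}
\usepackage{cite,bm,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}

\title{Hierarchical Polar Coding for Achieving the Capacity of Fading
Dirty Paper Channels without Transmitter CSI}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines the capacity of the Gaussian dirty paper channel under
ergodic block fading with long blocks, where the transmitter knows the
interference and only the receiver knows the fading. The result holds for all
signal and interference powers and every fading law of finite ergodic
capacity. The code is hierarchical. A polar transform inside each block
exposes bits that can be set independently of the interference, and each of
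these bits is protected by a polar code across blocks. As a result, the
binning cost of a layer is paid only in the blocks that benefit from that
layer. The converse combines the concavity of entropy power with an optimal
transport inequality for the heat flow, and it holds for every coherence
length. When the ratio of the largest to the smallest power gain is at most
$\max\{2,1+2\sqrt{\mathrm{SNR}_{\max}}\}$, it gives the exact capacity for
every coherence length, including fast fading, and shows that a single
Gaussian auxiliary variable is optimal. A single-letter long-block capacity is
also obtained for all discrete channels with state whose fading realizations
are ordered by degradation.
\end{abstract}

\begin{IEEEkeywords}
Dirty Paper Coding, Fading Channel, Gel'fand--Pinsker Channel, Optimal
Transport, Polar Coding.
\end{IEEEkeywords}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
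\section{Introduction}

\subsection{Background}

Gel'fand and Pinsker \cite{GP} found the capacity of a memoryless channel
whose state sequence is known in advance to the transmitter. Costa
\cite{Costa83} evaluated their formula for additive Gaussian interference and
showed that the interference costs nothing. His scheme, dirty paper coding,
also achieves the capacity region of the multi-antenna broadcast channel
\cite{WSS}. It uses the auxiliary variable $U=X+\alpha S$, where $X$ is the
input and $S$ is the interference, and it requires $\alpha$ to be matched to
the signal-to-noise ratio (SNR).

A transmitter without instantaneous channel state information (CSI) cannot
perform this matching. This leads to the \emph{fading dirty paper channel}
\cite{ZKL,BB},
\begin{align}
Y=\sqrt{G}\,(X+S)+Z.\label{eq:channel}
\end{align}
Here $S\sim\mathcal{N}(0,Q)$ is known only to the transmitter, the power gain
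$G$ is known only to the receiver, $Z\sim\mathcal{N}(0,1)$, and $X$ has power
at most $P$. The Gel'fand--Pinsker formula still applies, with each fading
block as one letter, but its optimization has remained open. The usual lower
bound takes $U$ jointly Gaussian with $(X,S)$, and the usual upper bound is
the interference-free capacity $\frac12\E\log(1+PG)$. To our knowledge, the
exact capacity at finite $P,Q>0$ has not been found for any gain that takes
two or more nonzero values.

Si, Koyluoglu, and Vishwanath \cite{SKV14,SKV15} dealt with the absence of CSI
in other settings, namely fading binary symmetric channels with and without an
eavesdropper. They polarize within each fading block, regard each polarized
index as a channel whose uses are the blocks, and apply a second polar code to
that channel. We show that this two-level construction is also optimal for
coding against known interference.

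\subsection{Contributions}

Let $C_N$ be the capacity when the fading is constant over blocks of $N$
symbols. Logarithms are natural. Our results are the following.

\begin{itemize}
\item We first treat discrete channels whose fading states $1,\ldots,K$ have
probabilities $q_k$ and are ordered by degradation. We prove that
$\lim_N C_N$ is the maximum of $\sum_k q_k[I(U_{1:k};Y_k)-I(U_{1:k};S)]$,
where $Y_k$ is the output in fading state $k$ (Theorem~\ref{thm:discrete}).

\item We then solve the Gaussian channel \eqref{eq:channel}. We prove
(Theorem~\ref{thm:gauss}) that
\begin{align}
\lim_{N\to\infty}C_N=\sup_N C_N=\max\ \E\, r(1/G),\nonumber
\end{align}
where the maximum is over numbers $v\ge0$ and functions $r\ge0$ such that
$(v+\nu)e^{-2r(\nu)}$ is concave in $\nu$ and
\begin{align}
(\sqrt v-\sqrt Q)^2+\int_0^\infty\big(e^{r(\nu)}-1\big)
\sqrt{\frac{Q}{v+\nu}}\,d\nu\le P.\nonumber
\end{align}
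The value $r(\nu)$ is the information delivered by a block with effective
noise variance $\nu$, per symbol. For Rayleigh and Nakagami fading, the
formula reduces to a maximum over three real numbers
(Theorem~\ref{thm:rayleigh}).

\item We next consider short blocks. If $G\in[g_{\min},g_{\max}]$ and
$g_{\max}/g_{\min}\le\max\{2,1+2\sqrt{Pg_{\max}}\}$, we find $C_N$ for
\emph{every} $N$, including the fast fading case $N=1$
(Theorem~\ref{thm:fast}). At a peak SNR of $20$ dB, for instance, the gain may
vary by a factor of $21$. Every fading law bounded away from $0$ and $\infty$
is covered once $P$ exceeds an explicit threshold.

\item Finally, we show that the interference is free in the long-block limit
if and only if $G$ has at most one nonzero value (Corollary~\ref{cor:gap}).
In all other cases, our upper bound on $C_N$ is strictly below the
interference-free bound.
\end{itemize}

For a fixed $N$ and a fading law outside the range in the third item, we
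obtain an upper bound on $C_N$ but do not determine it.

\subsection{Related Work}

Zhang, Kotagiri, and Laneman \cite{ZKL} analyzed Costa's auxiliary variable on
\eqref{eq:channel} and showed that its rate loss vanishes at high and at low
SNR. Bennatan and Burshtein \cite{BB} studied such linear assignments for
multi-antenna channels, and Hindy and Nosratinia \cite{HN} obtained
constant-gap results and lattice schemes. Approximate capacities are also
known for a different model, in which the fading multiplies only the
interference \cite{KELW,RS}. Layered auxiliary variables appear in Steinberg's
work on degraded broadcast channels with state \cite{Steinberg}, where each
layer carries its own message. Our problem has one message and an average over
the fading, and the results are exact.

The code takes its two-level structure from \cite{SKV14,SKV15}. Its inner
level uses the polar shaping of Korada and Urbanke \cite{KU} and Honda and
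Yamamoto \cite{HY}, whose random binning counterpart is \cite{YAG}. Its outer
level is decoded in stages, as in multilevel coding \cite{IH}. The Gaussian
converse rests on two known inequalities, due to Costa \cite{Costa85} and to
Erbar, Kuwada, and Sturm \cite{EKS}. Optimal transport was used earlier in a
multi-user converse by Polyanskiy and Wu \cite{PW}. The comparison fading law
in Section~\ref{sec:bounded} is in the spirit of channel enhancement
\cite{WSS}.

\subsection{Organization}

Section~\ref{sec:polar} recalls two facts on polar codes.
Section~\ref{sec:general} gives the coding scheme for general channels and the
matching converse for discrete degraded channels. Section~\ref{sec:gauss}
treats the Gaussian channel, and Section~\ref{sec:conclusion} lists the cases
that remain open.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction to Polar Coding}\label{sec:polar}

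For $N$ a power of $2$, let $\bm{\Pi}_N$ be Ar{\i}kan's transform
\cite{Arikan09}, that is, the $(\log_2N)$-fold Kronecker power of
$\left[\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right]$ composed with bit
reversal. It is invertible over $\mathbb{F}_2$. We write $x_{i:j}$ for
$(x_i,\ldots,x_j)$.

\emph{Source polarization} \cite{Arikan10,HY}. Let $(A_i,\Sigma_i)$,
$i\le N$, be i.i.d.\ copies of a bit $A$ and side information $\Sigma$, and let
$D_{1:N}=A_{1:N}\bm{\Pi}_N$. The number of indices $i$ with
\begin{align}
H(D_i|D_{1:i-1},\Sigma_{1:N})\ge\log2-2^{-N^{1/4}}\label{eq:free}
\end{align}
is $NH(A|\Sigma)/\log2+o(N)$.

\emph{Channel polarization} \cite{Arikan09,AT}. Fix a binary-input memoryless
channel and a rate below its mutual information under a uniform input. Polar
codes of that rate and length $B$, with uniformly random frozen bits known to
the decoder, have error probability $O(2^{-B^{1/4}})$ under successive
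cancellation (SC) decoding. Encoding and decoding take $O(B\log B)$ operations.

Both facts depend on the side information or the channel output only through
the posterior probability of the bit, and they hold for continuous alphabets
as well.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Hierarchical Polar Coding for Fading Channels with State}
\label{sec:general}

\subsection{Problem setup}

A transmission spans $B$ blocks of $N$ symbols. The fading states
$G_1,\ldots,G_B$ of the blocks are i.i.d., and so are the interference symbols
$S_{1:NB}$. These two sequences and the uniform message $M$ are mutually
independent. In a block with fading state $g$, the channel is memoryless with
law $\mathcal{W}_g(y|x,s)$. All alphabets are finite or Euclidean.

The encoder sees $M$ and $S_{1:NB}$, and it may randomize. The decoder sees
$Y_{1:NB}$ and $G_{1:B}$. The input must satisfy
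$\E\sum_i\gamma(X_i)\le NBP$, where $P>0$ and the cost $\gamma\ge0$ vanishes
at some idle symbol $x_0$. The capacity $C_N$ is the supremum of the rates per
symbol at which the average error probability can be made to vanish as
$B\to\infty$.

We can cut each block into $\lfloor N/N_0\rfloor$ pieces of length $N_0$ and
run a separate code across blocks for each piece. Hence
\begin{align}
C_N\ge\frac{N_0}{N}\Big\lfloor\frac{N}{N_0}\Big\rfloor C_{N_0}.
\label{eq:interleave}
\end{align}
It follows that $C_\infty\triangleq\lim_NC_N$ exists and equals $\sup_NC_N$.

We call the model \emph{discrete and degraded} if all alphabets are finite,
$G$ takes the values $k=1,\ldots,K$ with probabilities $q_k$, and
$\mathcal{W}_k$ is a degraded version of $\mathcal{W}_{k+1}$ for each $k<K$.

\subsection{Upper bound to the capacity}

We start with the inequality behind the converse of \cite{GP}.

\begin{lemma}\label{lem:tele}
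Let $M,S_1,\ldots,S_t$ be independent, and let $O_{1:t}$ satisfy
$I(M,S_{1:t};O_{1:t})<\infty$. With $V_i=(M,O_{1:i-1},S_{i+1:t})$,
$$I(M;O_{1:t})\le\sum_{i=1}^t\big[I(V_i;O_i)-I(V_i;S_i)\big].$$
\end{lemma}

\begin{proof}
By the chain rule,
\begin{align}
&I(M,S_{i+1:t};O_{1:i})-I(M,S_{i:t};O_{1:i-1})\nonumber\\
&\quad=I(M,S_{i+1:t};O_i|O_{1:i-1})-I(S_i;O_{1:i-1}|M,S_{i+1:t}).\nonumber
\end{align}
The first term on the right is at most $I(V_i;O_i)$. The second equals
$I(V_i;S_i)$ by independence. Summing over $i$ gives the claim.
\end{proof}

\begin{lemma}\label{lem:upper1}
For a discrete and degraded model and every $N$,
\begin{align}
C_N\le\max\sum_{k=1}^Kq_k\big[I(U_{1:k};Y_k)-I(U_{1:k};S)\big],
\label{eq:discrete}
\end{align}
where $Y_k$ is the output of $\mathcal{W}_k$ on $(X,S)$. The maximum is over
$p(u_{1:K},x|s)$ with $\E\gamma(X)\le P$, where each $U_k$ takes at most
$|\mathcal{X}||\mathcal{S}|+1$ values.
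\end{lemma}

\begin{proof}
At each channel use, generate all $K$ outputs along a Markov chain
$(X,S)\to Y_K\to\cdots\to Y_1$. In fading state $k$, give the receiver
$O=(Y_1,\ldots,Y_k)$. For a symbol $i$ in block $b$, define the following.
\begin{itemize}
\item $U_{1,i}$ consists of $M$, $S_{i+1:NB}$, $G_{1:b-1}$, the receiver's
observations in the first $b-1$ blocks, and the outputs $Y_1$ of the earlier
symbols of block $b$.
\item For $k\ge2$, $U_{k,i}$ consists of the outputs $Y_k$ of the earlier
symbols of block $b$.
\end{itemize}
These variables, together with $(X_i,S_i,Y_{1:K,i})$, are independent of
$G_{b:B}$. Moreover, $U_{1:K,i}\to(X_i,S_i)\to Y_{k,i}$ is a Markov chain.

Apply Lemma~\ref{lem:tele} conditionally on $G_{1:B}$. When $G_b=k$, the
variable $V_i$ is equivalent to $U_{1:k,i}$. Thus
\begin{align}
I(M;O_{1:NB}|G_{1:B})
&\overset{(a)}{\le}\sum_{i,k}q_k\big[I(U_{1:k,i};Y_{k,i}|G_{1:b-1})
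-I(U_{1:k,i};S_i|G_{1:b-1})\big]\nonumber\\
&\overset{(b)}{\le}\sum_{i,k}q_k\big[I(U_{1:k,i};Y_{k,i})
-I(U_{1:k,i};S_i)\big],\nonumber
\end{align}
where
\begin{itemize}
\item[$(a)$] also uses that $Y_{1:k-1,i}$ is degraded from $Y_{k,i}$;
\item[$(b)$] holds because $G_{1:b-1}$ is part of $U_{1,i}$ and is independent
of $S_i$.
\end{itemize}
Choose $i$ uniformly and include it in $U_1$. Fano's inequality now gives
\eqref{eq:discrete}, with unrestricted finite alphabets.

To bound the alphabets, write the objective as
$$\sum_kq_k[H(Y_k)-H(S)]+\sum_kq_k[H(S|U_{1:k})-H(Y_k|U_{1:k})].$$
The first sum and the cost depend only on the law of $(X,S)$. Take
$k=1,\ldots,K$ in turn. For each value of $U_{1:k-1}$, Carath\'eodory's theorem
lets us reweight $U_k$ onto $|\mathcal{X}||\mathcal{S}|+1$ values while
preserving the conditional law of $(X,S)$ and the conditional total of terms
$k,\ldots,K$ of the second sum.
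\end{proof}

\subsection{Intuition behind the coding scheme}

A Gel'fand--Pinsker code with a per-symbol auxiliary variable $U$ pays the
binning cost $I(U;S)$ in every block. A deeply faded block therefore
contributes a negative rate. In \eqref{eq:discrete}, by contrast, a block in
state $k$ pays for the first $k$ layers only, although the transmitter does
not know $k$.

The hierarchy of \cite{SKV14,SKV15} makes this possible. The inner polar
transform completes the binning inside each block. It leaves a set of bits
that the transmitter can choose freely, whatever the interference is. These
bits are the input of an ordinary channel without transmitter side
information, so a layer that is useless in some block cannot contribute less
than zero there. Polar codes across blocks then collect the average
information. In \cite{SKV14,SKV15} the outer channels are erasure channels.
Here they need not be, and we match each outer code to its own channel.

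\subsection{Lower bound to the capacity}

The following result needs neither finite alphabets nor degradation.

\begin{theorem}\label{thm:code}
Let $(U_{1:K},X,S)$ be independent of $G$, where $S$ has the interference law,
$\E\gamma(X)\le P$, and $I(U_{1:K};S)<\infty$. Let $Y$ be the channel output,
and put
$$R_k(g)=I(U_{1:k};Y|G=g)-I(U_{1:k};S),\qquad R_0(g)=0.$$
Then $C_\infty\ge\E R_{k(G)}(G)$ for every measurable rule
$k(g)\in\{0,\ldots,K\}$.
\end{theorem}

\begin{proof}
We may assume that the $U_k$ have finite alphabets. Indeed, quantization does
not increase $I(U_{1:k};S)$, and along finer and finer quantizers the first
term of $R_k(g)$ increases to its unquantized value, so monotone convergence
applies. We may also assume that $\E\gamma(X)<P$. To see this, with independent
probability $\epsilon$ replace $X$ by $x_0$ and every $U_k$ by a new dummy
symbol. The new value of $R_k(g)$ is at least $1-\epsilon$ times the old one.

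\textbf{Code Construction:}

Write $U_1,\ldots,U_K$ in binary, in this order, as bits
$A^{(1)},\ldots,A^{(m)}$. Let $N$ be a power of $2$. We call the law of $N$
i.i.d.\ copies of $(U_{1:K},X,S)$ the \emph{reference law}. For each $j$, put
$D^{(j)}=A^{(j)}_{1:N}\bm{\Pi}_N$. Call an index of $D^{(j)}$ \emph{free} if it
satisfies \eqref{eq:free} with $\Sigma=(A^{(1)},\ldots,A^{(j-1)},S)$.

Let $W=W_{1:L}$ list all free bits, ordered by $j$ and then by index. Let $L_k$
be the number of those that come from $U_{1:k}$. Source polarization and the
chain rule give
\begin{align}
L_k\log2&=NH(U_{1:k}|S)+o(N),\label{eq:count}\\
L\log2-H(W|S_{1:N})&\le mN2^{-N^{1/4}}.\label{eq:uniform}
\end{align}

\textbf{Encoder:}

\textbf{Phase I (Encoding across Blocks):} Split the message into $L$ parts.
Encode part $i$ by a polar code of length $B$ with uniformly random frozen
bits, and use the codeword as column $i$ of a $B\times L$ array. The entries of
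this array are i.i.d.\ uniform. The rates are specified below.

\textbf{Phase II (Encoding within Blocks):} Let $w$ be row $b$ of the array and
$s_{1:N}$ the interference in block $b$. Draw $x_{1:N}$ from the reference
conditional law of $X_{1:N}$ given $W=w$ and $S_{1:N}=s_{1:N}$, and transmit it.
If this law is undefined, or if the cost of $x_{1:N}$ exceeds $NP$, transmit
idle symbols instead. The cost constraint then holds in every block.

\textbf{Decoder:}

Phase II and the physical channel together form a channel
$W\to(Y_{1:N},G)$, which is memoryless across blocks. For $i=1,\ldots,L$,
consider the binary-input channel
\begin{align}
W_i\to(Y_{1:N},G,W_{1:i-1}),\label{eq:outer}
\end{align}
in which the other input bits are uniform. The code for column $i$ is designed
for this channel. The receiver decodes the columns in order by SC decoding,
using its estimates of the earlier columns.

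\textbf{Achievable Rate and Reliability:}

The first wrongly decoded column is also decoded wrongly when the true earlier
columns are supplied. So, by channel polarization and a union bound, the error
probability is $O(L2^{-B^{1/4}})$ if each rate is below the mutual information
of \eqref{eq:outer}. Columns whose mutual information is zero are entirely
frozen. These mutual informations sum to $I(W;Y_{1:N}|G)$, with $W$ uniform.
Some fixed choice of frozen bits does at least as well as the average, and so
$C_N\ge I(W;Y_{1:N}|G)/N$.

By \eqref{eq:uniform}, Pinsker's inequality, and the law of large numbers for
the cost, the actual law of $(W,S_{1:N},X_{1:N})$ is within total variation
$\delta_N\to0$ of the reference law. Fix $g$ and put $k=k(g)$. Couple the actual
and reference versions of $(W,Y_{1:N})$ so that they differ with probability at
most $\delta_N$. Conditioning on whether they differ gives
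\begin{align}
H(W_{1:L_k}|Y_{1:N},G=g)
&\le H_{\mathrm{ref}}(W_{1:L_k}|Y_{1:N},G=g)+(1+\delta_NmN)\log2\nonumber\\
&\le NH(U_{1:k}|Y,G=g)+o(N).\nonumber
\end{align}
The second step holds because, under the reference law, $W_{1:L_k}$ is a
function of the $N$ copies of $U_{1:k}$. Together with \eqref{eq:count}, this
yields
\begin{align}
I(W;Y_{1:N}|G=g)&\ge I(W_{1:L_k};Y_{1:N}|G=g)\nonumber\\
&\ge N\big[H(U_{1:k}|S)-H(U_{1:k}|Y,G=g)\big]-o(N)\nonumber\\
&=NR_k(g)-o(N),\nonumber
\end{align}
uniformly in $g$. Averaging over $G$ and letting $N\to\infty$ completes the
proof.
\end{proof}

\begin{remark}
The encoder uses only the interference of the current block. For a fixed gap
to capacity, $N$ is a constant, and the scheme takes $O(B\log B)$ operations,
counting sampling and likelihood evaluation within a block as constant time.
We do not claim that this constant is polynomial in $N$.
\end{remark}

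Lemma~\ref{lem:upper1} and Theorem~\ref{thm:code}, with $k(g)=g$, give the
following result.

\begin{theorem}\label{thm:discrete}
For every discrete and degraded model, $C_\infty$ equals the right side of
\eqref{eq:discrete}.
\end{theorem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Hierarchical Polar Coding for the Gaussian Case}\label{sec:gauss}

\subsection{Problem setup}

We now consider \eqref{eq:channel} with $\gamma(x)=x^2$, $0<P,Q<\infty$,
$G\ge0$, and $\E\log(1+G)<\infty$. Put $T=X+S$. In a block with gain $g>0$, the
receiver in effect observes $T+\sqrt\nu Z$, where $\nu=1/g$. The circularly
symmetric complex channel is covered too: once the receiver removes the phase,
it becomes \eqref{eq:channel} with blocks twice as long.

For $v\ge0$ and $r:(0,\infty)\to[0,\infty)$, define
\begin{align}
F_0(\nu)&=\frac{v+\nu}{Q},\qquad F(\nu)=F_0(\nu)e^{-2r(\nu)},\nonumber\\
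\cP(v,r)&=(\sqrt v-\sqrt Q)^2+\int_0^\infty\big(F^{-1/2}-F_0^{-1/2}\big)\,d\nu.
\label{eq:power}
\end{align}
We call $(v,r)$ \emph{admissible} if $F$ is concave and $\cP(v,r)\le P$. With
the convention $r(1/0)=0$, put
\begin{align}
C^\star=\sup\{\E\, r(1/G):(v,r)\text{ is admissible}\}.\label{eq:cstar}
\end{align}
This is the expression given in the introduction. Integrating $F_0^{-1/2}$
gives an identity that we use several times: for $\mu>0$,
\begin{align}
&(\sqrt v-\sqrt Q)^2+\int_0^\mu\big(F^{-1/2}-F_0^{-1/2}\big)d\nu\nonumber\\
&\qquad=v+Q-2\sqrt{Q(v+\mu)}+\int_0^\mu F^{-1/2}d\nu.\label{eq:identity}
\end{align}

\begin{lemma}\label{lem:adm}
If $F$ is concave and $\cP(v,r)<\infty$, then every slope of $F$ is at least
$1/Q$, and $F(\nu)\ge\nu/Q$. The supremum in \eqref{eq:cstar} is finite and
attained.
\end{lemma}

\begin{proof}
A slope below $1/Q$ would give $F\le\theta F_0$ for some $\theta<1$ and all
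large $\nu$, and then \eqref{eq:power} would diverge. Since $F>0$, the bound on
the slopes implies $F(\nu)\ge\nu/Q$.

Admissible pairs therefore satisfy $v\le\bar v\triangleq(\sqrt P+\sqrt Q)^2$
and $r(1/G)\le\frac12\log(1+\bar vG)$. Their functions $F$ are concave and
locally uniformly bounded. So a maximizing sequence has a subsequence along
which $v$ converges and $F$ converges pointwise. The limit is admissible by
Fatou's lemma and optimal by dominated convergence.
\end{proof}

\subsection{Upper bound to the capacity}

We use two published inequalities. Let $\bm T$ and $\bm S$ be random vectors in
$\mathbb{R}^N$ with finite second moments, and let $\bm S$ have finite
differential entropy. Let $\bm Z$ be an independent standard Gaussian vector,
and put $\bm T_\nu=\bm T+\sqrt\nu\bm Z$.

\emph{Concavity of entropy power} \cite{Costa85}. The function
$\nu\mapsto e^{2h(\bm T_\nu)/N}$ is concave on $(0,\infty)$.

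\emph{Dimensional evolution variational inequality}
\cite[Theorem~3.17]{EKS}. Let $d(\nu)$ be the squared quadratic Wasserstein
distance between the laws of $\bm T_\nu$ and $\bm S$, that is, the minimum mean
squared distance over all couplings. Then $d$ is continuous on $[0,\infty)$ and
locally absolutely continuous on $(0,\infty)$, and for almost every $\nu$,
\begin{align}
d'(\nu)\le N\Big(1-e^{[h(\bm S)-h(\bm T_\nu)]/N}\Big).\label{eq:evi}
\end{align}
This is the inequality $\mathrm{EVI}_{0,N}$ for the heat flow on
$\mathbb{R}^N$, written in the time variable $\nu=2t$. As a check on the
constants, Gaussian vectors $\bm S$ and $\bm T$ with covariances $aI$ and $bI$
have $d(\nu)=N(\sqrt{b+\nu}-\sqrt a)^2$ and meet \eqref{eq:evi} with equality.

Apply \eqref{eq:evi} to $\beta\bm S$, with $\beta>0$, and integrate over
$(0,\mu)$. Since $d(\mu)\ge0$, every joint law of $(\bm T,\bm S)$ satisfies
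\begin{align}
\beta\int_0^\mu e^{[h(\bm S)-h(\bm T_\nu)]/N}d\nu
\le\mu+\frac1N\E\|\bm T-\beta\bm S\|^2.\label{eq:transport}
\end{align}

\begin{lemma}\label{lem:upper2}
For every $N$, we have $C_N\le C^\star$.
\end{lemma}

\begin{proof}
\textbf{Reduction to One Block:}

Fix a code. Apply Lemma~\ref{lem:tele} with one block as one letter, where
$O_b$ consists of $G_b$ and the outputs of block $b$. The finiteness hypothesis
follows from the power constraint and $\E\log(1+G)<\infty$. Let $J$ be a
uniformly random block index, and put $U=(J,V_J)$. Let $\bm X,\bm S,\bm T,\bm Y$,
and $G$ be the variables of block $J$. Since $\bm S$ is independent of $J$,
\begin{align}
\frac1BI(M;O_{1:B})\le I(U;\bm Y|G)-I(U;\bm S).\label{eq:oneblock}
\end{align}
Here $I(U;\bm S)<\infty$, and the gain and noise of the block are independent
of $(U,\bm S,\bm T)$. Put
\begin{align}
v=\frac{\E\|\bm T\|^2}{N},\qquad c=\frac{\E\langle\bm S,\bm T\rangle}{N},\qquad
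\Phi(\nu)=e^{2[h(\bm T_\nu|U)-h(\bm S|U)]/N}.\nonumber
\end{align}
The power constraint reads $v+Q-2c\le P$. We have
$h(\bm S)=\frac N2\log(2\pi eQ)$ and
$h(\bm T_\nu)\le\frac N2\log(2\pi e(v+\nu))$, so
\begin{align}
\frac1N\big[I(U;\bm T_\nu)-I(U;\bm S)\big]
\le\frac12\log\frac{F_0(\nu)}{\Phi(\nu)}.\nonumber
\end{align}
Define $F=\min\{\Phi,F_0\}$ and $r=\frac12\log(F_0/F)$. The event $G=0$
contributes at most zero to \eqref{eq:oneblock}, so the right side of
\eqref{eq:oneblock} is at most $N\E\,r(1/G)$. By Fano's inequality, it
suffices to show that $(v,r)$ is admissible.

\textbf{Concavity:}

Define $\Phi_u$ in the same way as $\Phi$, but conditionally on $U=u$. The
entropies involved are finite for almost every $u$ and integrable over $u$,
because the second moments and $I(U;\bm S)$ are finite. Thus
$\Phi=\exp\E\log\Phi_U$, and almost every $\Phi_u$ is concave by
\cite{Costa85}. For $\nu=\theta\nu_1+(1-\theta)\nu_2$ with $0<\theta<1$,
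Jensen's inequality gives
\begin{align}
\frac{\theta\Phi(\nu_1)+(1-\theta)\Phi(\nu_2)}{\Phi(\nu)}
\le\E\,\frac{\theta\Phi_U(\nu_1)+(1-\theta)\Phi_U(\nu_2)}{\Phi_U(\nu)}\le1.
\nonumber
\end{align}
Hence $\Phi$ is concave, and so is $F$.

\textbf{Power:}

For $\beta,\mu>0$, we have
\begin{align}
\beta\int_0^\mu\Phi^{-1/2}d\nu
\overset{(a)}{\le}\E\,\beta\int_0^\mu\Phi_U^{-1/2}d\nu
\overset{(b)}{\le}\mu+v-2\beta c+\beta^2Q,\nonumber
\end{align}
where
\begin{itemize}
\item[$(a)$] is Jensen's inequality for the exponential;
\item[$(b)$] is \eqref{eq:transport}, applied given $U=u$ and then averaged.
\end{itemize}
Divide by $\beta=\sqrt{(v+\mu)/Q}$ and use the power constraint. This gives
\begin{align}
v+Q-2\sqrt{Q(v+\mu)}+\int_0^\mu\Phi^{-1/2}d\nu\le P
\quad\text{for all }\mu>0.\label{eq:allmu}
\end{align}

Next, $h(\bm T_\nu|U)\ge h(\sqrt\nu\bm Z)$ and $h(\bm S|U)\le h(\bm S)$, so
$\Phi(\nu)\ge\nu/Q$. By concavity, every slope of $\Phi$ is then at least $1/Q$,
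and $\Phi-F_0$ is nondecreasing. Thus $\{\Phi<F_0\}$ is an interval
$(0,\mu_0)$ with $0\le\mu_0\le\infty$. If $\mu_0>0$, letting
$\mu\uparrow\mu_0$ in \eqref{eq:allmu} and \eqref{eq:identity} gives
$\cP(v,r)\le P$. If $\mu_0=0$, the same follows by letting $\mu\downarrow0$.
\end{proof}

\subsection{The Scenario of Long Blocks and Arbitrary Fading}

The two restrictions found in the converse turn out to be the only ones. To
meet them, we split the interference into independent Gaussian pieces and let
the input rescale each piece by its own factor.

\begin{theorem}\label{thm:gauss}
For the Gaussian fading dirty paper channel, $C_\infty=C^\star$.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:upper2} gives one direction. For the other, fix an admissible
pair $(v,r)$.

\textbf{Reduction to Finitely Many Layers:}

Take supporting lines of $F$ at the positive rationals, and add $(1+\nu)/j$ to
each of them, for $j=1,2,\ldots$. By Lemma~\ref{lem:adm}, this is a countable
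family of lines with slopes above $1/Q$ and positive intercepts, and its
infimum is $F$. The minimum of $F_0$ and finitely many of these lines is
concave and lies between $F$ and $F_0$, so it defines an admissible pair. By
monotone convergence, it suffices to treat the case where $F$ is such a
minimum and $F\ne F_0$.

In that case there are breakpoints $\mu_0>\mu_1>\cdots>\mu_K=0$ such that
$F=F_0$ on $[\mu_0,\infty)$ and
$$F(\nu)=\frac{b_k+\nu}{a_k}\quad\text{on }[\mu_k,\mu_{k-1}],\qquad
k=1,\ldots,K.$$
Put $(a_0,b_0)=(Q,v)$, $(a_{K+1},b_{K+1})=(0,0)$, and
$\beta_k=\sqrt{F(\mu_k)}$. Concavity gives $a_0>a_1>\cdots>a_K>0$. For
$0\le k\le K$, we have both $b_k+\mu_k=\beta_k^2a_k$ and
$b_{k+1}+\mu_k=\beta_k^2a_{k+1}$. Therefore
\begin{align}
b_k-b_{k+1}=\beta_k^2(a_k-a_{k+1}).\label{eq:increments}
\end{align}

\textbf{Choice of Layers:}

Take independent $S^{(k)}\sim\mathcal{N}(0,a_k-a_{k+1})$ for $0\le k\le K$, and
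define
\begin{align}
S=\sum_{k=0}^KS^{(k)},\qquad T=\sum_{k=0}^K\beta_kS^{(k)},\qquad X=T-S,\qquad
U_k=S^{(k-1)}.\label{eq:layers}
\end{align}
By \eqref{eq:increments}, $S$ and $T$ have variances $Q$ and $v$. Given
$U_{1:k}$, their variances are $a_k$ and $b_k$. Let $k(g)=k$ when
$\nu=1/g\in(\mu_k,\mu_{k-1}]$, and let $k(g)=0$ otherwise. In the first case,
\begin{align}
R_{k}(g)=\frac12\log\frac{v+\nu}{b_k+\nu}-\frac12\log\frac{Q}{a_k}=r(\nu).
\nonumber
\end{align}
In the second case, $R_0(g)=0=r(1/g)$.

\textbf{Power:}

The integral of $F^{-1/2}$ over $[\mu_k,\mu_{k-1}]$ is
$2a_k(\beta_{k-1}-\beta_k)$. Summation by parts gives
\begin{align}
\E[ST]=\sum_{k=0}^K\beta_k(a_k-a_{k+1})
&=\beta_0Q-\sum_{k=1}^Ka_k(\beta_{k-1}-\beta_k)\nonumber\\
&=\sqrt{Q(v+\mu_0)}-\frac12\int_0^{\mu_0}F^{-1/2}d\nu.\nonumber
\end{align}
By \eqref{eq:identity}, it follows that
\begin{align}
\E X^2=v+Q-2\E[ST]=\cP(v,r)\le P.\label{eq:exactpower}
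\end{align}
Theorem~\ref{thm:code} now gives $C_\infty\ge\E\,r(1/G)$.
\end{proof}

We record the case of one layer. Let $F=\min\{(b+\nu)/a,F_0\}$, where
$0<a\le Q$ and $0\le b/a<v/Q$. Then
\begin{align}
\cP(v,r)=\big(\sqrt{Q-a}-\sqrt{v-b}\big)^2+\big(\sqrt a-\sqrt b\big)^2.
\label{eq:onelayer}
\end{align}
For $a<Q$ this is the calculation \eqref{eq:exactpower} with $K=1$, and for
$a=Q$ it follows by integrating \eqref{eq:power} directly.

\subsection{The Scenario of Rayleigh and Nakagami Fading}

For the most common fading laws, one layer suffices. Write
$\log^+x=\max\{\log x,0\}$.

\begin{theorem}\label{thm:rayleigh}
Suppose that $\E|\log G|<\infty$ and that $1/G$ has a positive density $f$ on
$(0,\infty)$ with $f^{-2}$ convex. Then
\begin{align}
C_\infty=\max\ \frac12\E\log^+\frac{a(1+vG)}{Q(1+bG)},\label{eq:rayleigh}
\end{align}
where the maximum is over $0<a\le Q$ and $0\le b\le v$ for which the right side
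of \eqref{eq:onelayer} is at most $P$. The hypothesis holds for every
gamma-distributed $G$, and hence for Rayleigh and Nakagami fading.
\end{theorem}

\begin{proof}
By \eqref{eq:onelayer}, each allowed triple either has value zero or defines an
admissible pair with the same value. It thus suffices to show that a maximizer
$(v,r)$ of \eqref{eq:cstar} has $F=\min\{\ell,F_0\}$ for some line $\ell$.

Since $C^\star=C_\infty>0$, we have $r\ne0$ and hence $\cP(v,0)<P$. Keep $v$
fixed, and consider all $r\ge0$ with $F$ concave and $\cP(v,r)<\infty$. They
form a convex set, because weighted geometric means of positive concave
functions are concave. On this set the objective is finite and linear, and
$\cP$ is convex. By the Lagrange multiplier theorem under Slater's condition,
there is $\lambda\ge0$ such that our maximizer also maximizes
\begin{align}
\int_0^\infty\Big[\frac f2\log\frac{F_0}{F}
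-\lambda\big(F^{-1/2}-F_0^{-1/2}\big)\Big]d\nu\label{eq:lagrange}
\end{align}
over this set. If $\lambda=0$, then $F=\nu/Q$ by Lemma~\ref{lem:adm} and
\eqref{eq:onelayer}, and we are done.

Let $\lambda>0$, and put $F_\lambda=\lambda^2/f^2$, which is convex. At each
$\nu$, the integrand in \eqref{eq:lagrange} is strictly increasing in $F$ below
$F_\lambda$ and strictly decreasing above it. We claim that some line $\ell$
lies between $F$ and $F_\lambda$ at every point. If $F\le F_\lambda$
everywhere, take a separating line. Otherwise $\{F>F_\lambda\}$ is an interval,
and it is bounded because $f$ is integrable and $F\le F_0$. Let $\ell$ extend
the chord of $F$ over this interval. Then $F_\lambda\le\ell\le F$ inside the
interval, and $F\le\ell\le F_\lambda$ outside it. This proves the claim.

Since $F\le F_0$, the concave function $F_1=\min\{\ell,F_0\}$ also lies between
$F$ and $F_\lambda$. Replacing $F$ by $F_1$ thus strictly increases the
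integrand wherever the two differ. The objective value of $F_1$ is finite,
because $\ell$ is a positive line and $\E|\log G|<\infty$. The comparison of
integrands then shows that its power \eqref{eq:power} is finite too. By
optimality, $F=F_1$.

Finally, for a gamma law, $f^{-2}$ is proportional to $\nu^pe^{\kappa/\nu}$ with
$p>2$ and $\kappa>0$. Its second derivative has the sign of
$(\kappa/\nu-p+1)^2+p-1$, which is positive.
\end{proof}

With $\log$ in place of $\log^+$, the expectation in \eqref{eq:rayleigh} is the
rate of an ordinary Gel'fand--Pinsker code with a Gaussian auxiliary variable.
For these fading laws, the hierarchy removes the negative contribution of the
deep fades, and no further improvement is possible.

\subsection{The Scenario of Bounded Fading and Arbitrary Block Length}
\label{sec:bounded}

Lemma~\ref{lem:upper2} holds for every $N$. It therefore determines $C_1$
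whenever an ordinary Gel'fand--Pinsker code attains $C^\star$. To recognize
this situation, we use the following test. In this subsection $G>0$, and
$\xi=1/G$ denotes the random noise variance.

\begin{lemma}\label{lem:test}
Let $(v,r)$ be admissible, with $\cP(v,r)=P$ and $r=0$ on $[\mu,\infty)$. Put
$\beta=\sqrt{(v+\mu)/Q}$. Let $\xi'$ have density $\lambda F^{-1/2}$ on
$(0,\mu)$, where $\lambda$ is the normalizing constant. Suppose that
\begin{align}
\frac12\E\frac1{v+\xi}&=\lambda\Big(1-\frac1\beta\Big),\label{eq:test1}\\
\E\log\frac{\tilde F(\xi)}{F(\xi)}&\ge\E\log\frac{\tilde F(\xi')}{F(\xi')},
\label{eq:test2}
\end{align}
where \eqref{eq:test2} is required for the function $\tilde F$ of every
admissible pair $(\tilde v,\tilde r)$. Then $(v,r)$ is the unique maximizer in
\eqref{eq:cstar}.
\end{lemma}

\begin{proof}
Put $\Psi(x)=2\sqrt{Q(x+\mu)}-x$. We have
\begin{align}
\E\tilde r(\xi)-\E r(\xi)
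&=\frac12\E\log\frac{\tilde v+\xi}{v+\xi}
+\E\log\sqrt{F(\xi)/\tilde F(\xi)}\nonumber\\
&\overset{(a)}{\le}\lambda\Big(1-\frac1\beta\Big)(\tilde v-v)
+\lambda\int_0^\mu\big(\tilde F^{-1/2}-F^{-1/2}\big)d\nu\nonumber\\
&\overset{(b)}{\le}\lambda\Big(1-\frac1\beta\Big)(\tilde v-v)
+\lambda\big[\Psi(\tilde v)-\Psi(v)\big]\overset{(c)}{\le}0,\nonumber
\end{align}
where
\begin{itemize}
\item[$(a)$] uses \eqref{eq:test2}, then $\log x\le x-1$ in both terms, and
then \eqref{eq:test1};
\item[$(b)$] holds because \eqref{eq:identity} gives
$\int_0^\mu\tilde F^{-1/2}d\nu\le P-Q+\Psi(\tilde v)$, with equality for the
pair $(v,r)$;
\item[$(c)$] holds because $\Psi$ is concave and $\Psi'(v)=1/\beta-1$.
\end{itemize}
Equality in $(a)$ forces $\tilde v=v$ and $\tilde F=F$ on $(0,\mu)$. This uses
up all the power, so $\tilde r=0$ beyond $\mu$.
\end{proof}

\begin{theorem}\label{thm:fast}
Suppose that $0<g_{\min}\le G\le g_{\max}$ almost surely and
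\begin{align}
\frac{g_{\max}}{g_{\min}}\le\max\Big\{2,\ 1+2\sqrt{Pg_{\max}}\Big\}.
\label{eq:range}
\end{align}
Then, for every $Q$ and every $N\ge1$,
\begin{align}
C_N=\max\ \frac12\E\log\frac{a(1+vG)}{Q(1+bG)},\label{eq:fast}
\end{align}
with the maximum over the same triples as in Theorem~\ref{thm:rayleigh}. The
capacity is achieved by jointly Gaussian $(X,S)$, possibly correlated, and
$U=X+\alpha S$ with $\alpha=1-\sqrt{b/a}$.
\end{theorem}

\begin{proof}
Put $\nu_-=1/g_{\max}$ and $\nu_+=1/g_{\min}$. We construct a one-layer pair
that passes the test of Lemma~\ref{lem:test}.

\textbf{Choice of Parameters:}

For $b\in(0,Q]$, define $\bar\nu\in[\nu_-,\nu_+]$ by
$1/(b+\bar\nu)=\E[1/(b+\xi)]$. Put
\begin{align}
u_0&=\sqrt b,& \Delta&=u_1(u_1-u_0)=\bar\nu+\bar\nu^2/b,\nonumber\\
u_1&=(b+\bar\nu)/\sqrt b,& \mu&=u_1^2-u_0^2=\Delta+\bar\nu.\nonumber
\end{align}
Let $v\ge b$ solve
\begin{align}
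\sqrt{\frac{v+\mu}{Q}}-1=\Delta\,\E\frac1{v+\xi}.\label{eq:root}
\end{align}
The left side increases to infinity with $v$, and the right side decreases. At
$v=b$ they equal $u_1/\sqrt Q-1$ and $u_1/\sqrt b-1$, respectively. So the
solution exists, is unique, and is continuous in $b$. It equals $b$ exactly
when $b=Q$.

Put $\beta=\sqrt{(v+\mu)/Q}>1$ and $a=u_1^2/\beta^2$. For $b<Q$ we have $a<Q$,
and the line $(b+\nu)/a$ meets $F_0$ at $\nu=\mu$. Let $F$ be the minimum of
these two lines. Then $\int_0^\mu F^{-1/2}d\nu=2\sqrt a(u_1-u_0)=2\Delta/\beta$.
Hence $\lambda=\beta/(2\Delta)$, and \eqref{eq:root} is exactly
\eqref{eq:test1}. Since $v=\beta^2Q-\mu$, identity \eqref{eq:identity} gives
\begin{align}
\cP(v,r)=(\beta-1)^2Q+2\Delta/\beta-\mu.\label{eq:pb}
\end{align}

As $b\uparrow Q$, both $a$ and $v$ tend to $Q$, so the power tends to $0$ by
\eqref{eq:onelayer}. As $b\downarrow0$, we have $\Delta\to\infty$. Then
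$v\to\infty$, since for bounded $v$ the two sides of \eqref{eq:root} would have
orders $\sqrt\Delta$ and $\Delta$. The power is at least $(\sqrt v-\sqrt Q)^2$,
so it tends to infinity. By continuity, we may fix $b\in(0,Q)$ with
$\cP(v,r)=P$.

\textbf{Use of the Range Condition:}

Let $w=1/(b+\xi)$. Then $1/(v+\xi)=w/(1+(v-b)w)$ is concave in $w$. By Jensen's
inequality and \eqref{eq:root},
$$\beta-1\le\frac{\Delta}{v+\bar\nu}=\frac{\Delta}{\beta^2Q-\Delta}.$$
Equivalently, $(\beta-1)Q\le\Delta/\beta$. Substituting into \eqref{eq:pb} gives
$$P\le\Delta/\beta-\bar\nu\le\bar\nu^2/b.$$
Consequently,
\begin{align}
\bar\nu+\frac{\nu_-\bar\nu}{b}\ge\bar\nu+\frac{\nu_-P}{\bar\nu}
\ge\max\big\{\nu_-,2\sqrt{P\nu_-}\big\}\ge\nu_+-\nu_-,\nonumber
\end{align}
where the last step is \eqref{eq:range}. This rearranges to
\begin{align}
\frac{b+\nu_+}{b+\nu_-}\le1+\frac{\bar\nu}{b}=\frac{u_1}{u_0}.\label{eq:ratio}
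\end{align}
Put $u_*=(b+\nu_+)/u_1$. From \eqref{eq:ratio} and $u_0u_1=b+\bar\nu$, we get
$u_0\le u_*\le(b+\nu_-)/u_0\le u_1$. In particular, $\nu_+\le\mu$ and
\begin{align}
\frac1{u_*u_1}\le w\le\frac1{u_0u_*}.\label{eq:support}
\end{align}

\textbf{Verification of \eqref{eq:test2}:}

For $\nu\in(0,\mu]$ and $x=1/(b+\nu)$, we have
$\tilde F(\nu)/F(\nu)=ax\tilde F(1/x-b)$. This is concave in $x$, being a
perspective of a concave function. Its logarithm $\varphi(x)$ is therefore
concave.

The variable $u=\sqrt{b+\xi'}$ is uniform on $(u_0,u_1)$. So $w'=1/u^2$ has mean
$1/(u_0u_1)=\E w$. We must show that $\E\varphi(w')\le\E\varphi(w)$. If $\xi$ is
constant, this is Jensen's inequality. Otherwise $u_0<u_*<u_1$, and the
conditional means of $w'$ given $u>u_*$ and given $u<u_*$ are the two endpoints
in \eqref{eq:support}. Let $\ell$ be the chord of $\varphi$ between these
endpoints. Then
$$\E\varphi(w')\le\ell(\E w')=\E\,\ell(w)\le\E\varphi(w),$$
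by the conditional Jensen inequality and \eqref{eq:support}.

\textbf{Achievable Rate:}

By Lemma~\ref{lem:test} and $\nu_+\le\mu$, the number $C^\star$ equals the
expression in \eqref{eq:fast} at our triple. No other allowed triple gives
more, since its value is at most that of an admissible pair.

Take \eqref{eq:layers} with $K=1$. Then $U_1$ is a nonzero multiple of
$T-\sqrt{b/a}\,S=X+\alpha S$, and $I(U_1;Y,G)-I(U_1;S)=C^\star$. For $N=1$, the
channel with output $(Y,G)$ is memoryless. Theorem~\ref{thm:code}, applied to
this channel with a single trivial fading state, gives $C_1\ge C^\star$.
Finally, $C_1\le C_N\le C^\star$ by \eqref{eq:interleave} and
Lemma~\ref{lem:upper2}.
\end{proof}

\begin{remark}
In general, the maximizer in \eqref{eq:cstar} needs infinitely many layers.
Choose $v,\mu>0$ and a positive concave function $\Theta$ that is strictly
concave on $(0,\mu)$ and equals $v+\nu$ for $\nu\ge\mu$. Let $\xi$ have density
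proportional to $\Theta^{-1/2}$ on $(0,\mu)$. Define $Q$ by
$$Q^{-1/2}=(v+\mu)^{-1/2}+\frac12\int_0^\mu\frac{d\nu}{(v+\nu)\sqrt{\Theta(\nu)}},$$
and put $F=\Theta/Q$ and $P=\cP(v,r)$. Then \eqref{eq:test1} holds by the choice
of $Q$, and \eqref{eq:test2} holds because $\xi'$ has the law of $\xi$. So this
$F$, which is not piecewise linear, is the unique maximizer.
\end{remark}

\subsection{On the gap to the interference-free capacity}

\begin{corollary}\label{cor:gap}
We have $C_\infty=\frac12\E\log(1+PG)$ if $G\in\{0,g\}$ almost surely for some
$g>0$. In every other case, $\sup_NC_N<\frac12\E\log(1+PG)$.
\end{corollary}

\begin{proof}
For a constant gain $1/\nu$, the capacity is $\frac12\log(1+P/\nu)$
\cite{Costa83}. By Theorem~\ref{thm:gauss}, this number is the maximum of
$r(\nu)$ over admissible pairs. This proves the first statement. It also shows
that $C_\infty\le\frac12\E\log(1+PG)$ for every fading law.

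Suppose that equality holds for a law that is not of the stated form. Then a
maximizer $(v,r)$ has $r(\nu_i)=\frac12\log(1+P/\nu_i)$ at two distinct points
$\nu_1,\nu_2$, so it is optimal for both constant gains $1/\nu_i$. By the
uniqueness in Lemma~\ref{lem:test}, it equals the pair constructed in
Theorem~\ref{thm:fast} for each of them. That pair determines $b$ and $\mu$, and
$\mu=2\nu_i+\nu_i^2/b$. Hence $\nu_1=\nu_2$, a contradiction.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusion}\label{sec:conclusion}

We applied the hierarchical polar coding of Si, Koyluoglu, and Vishwanath to
channels whose interference is known to the transmitter and whose fading is
not. Binning within blocks and coding across blocks achieves the long-block
capacity of every discrete degraded model and of the Gaussian fading dirty
paper channel. In the Gaussian case, concavity of entropy power and one
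transport inequality describe exactly which rates can be offered to different
noise levels at the same time. The same converse gives the capacity for every
block length, including fast fading, under condition \eqref{eq:range}.

Two cases remain open. The first is the value of $C_N$ for fixed $N$ when
\eqref{eq:range} fails, for example under fast Rayleigh fading. There $C^\star$
is an upper bound, and we have proved it tight only as $N\to\infty$. The second
is fading that is not ordered by degradation, as with several antennas or with
separate gains on the signal and the interference. Theorem~\ref{thm:code} still
applies to those channels, but our converses do not.

\end{document}
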